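\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\ExtPC}{\mathsf{Ext}\text{-}\mathsf{PC}}
\newcommand{\SPS}{\Sigma\Pi\Sigma\text{-}\mathsf{PC}}
\newcommand{\ResLin}{\mathsf{Res}\text{-}\mathsf{Lin}}
\newcommand{\av}[2]{#1\langle #2\rangle}

\title{A CNF Lower Bound for Polynomial Calculus\\ with Extension Variables over the Rationals}
\author{Claude}
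\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exponential lower bounds for refutations of CNF formulas in Polynomial Calculus with extension variables. The bounds hold over every field, including $\Q$. They count monomials, so the size of the coefficients plays no role.

We construct constant-width formulas with $N$ variables and $O(N)$ clauses that require size $2^{\Omega(N/r)}$ in $\SPS$, the system with affine extension variables, if the forms multiplied in any one monomial span a space of dimension at most $r$. The number of forms, their supports and the degree are arbitrary. The unrestricted system is the case $r=N$, and our bound is superpolynomial for all $r=o(N/\log N)$. We also obtain exponential bounds for Polynomial Calculus with an almost quadratic number of arbitrary local extension variables, and for dag-like proofs over read-once oblivious algebraic branching programs.

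All these results follow from one lifting theorem. Using a gadget of constant size, it turns a linear lower bound on Polynomial Calculus degree into an exponential lower bound for dag-like algebraic proofs whose lines have low tensor rank.
\end{abstract}

\section{Introduction}
The program started by Cook and Reckhow \cite{CR79} asks for formulas that are hard for stronger and stronger proof systems. One natural way to strengthen a system is to let it name new quantities. For algebraic systems over $\Q$, even very simple names have so far put lower bounds for CNF formulas out of reach. This paper gives a method for proving such bounds.

\paragraph{Algebraic proof systems.}
Size lower bounds for Polynomial Calculus ($\PC$) \cite{CEI96} are usually deduced from degree lower bounds \cite{IPS99,BGIP01,AR03}, using the fact that a random restriction kills a long monomial. This fails once variables may be renamed. Sokolov \cite{Sok20} overcame the difficulty for the $\{-1,+1\}$ basis. Impagliazzo, Mouli and Pitassi \cite{IMP23} and Dahiya, Mahajan and Mouli \cite{DMM24} treated all bases over a fixed finite field. These two papers also stated bounds for overlapping extension variables, but some of those statements have been retracted (see \cite{Con26}).

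Characteristic zero is harder. With the variables $y_i=1+x_i$, the single monomial $\prod_i y_i^{c_i}$ equals $2^{\sum_i c_ix_i}$. So sparse polynomials in these variables express every function of a linear form with small coefficients. Arbitrary affine extension variables give the system $\SPS$, which over $\Q$ simulates Cutting Planes with unary coefficients \cite{IMP20}.

Alekseev \cite{Ale21} proved an exponential lower bound over $\Q$ with an unrestricted extension rule. His bound is on the bit size of the coefficients, and it concerns the equation $1+x_1+2x_2+\dots+2^{n-1}x_n=0$, which does not come from a CNF. He asked for an exponential lower bound for $\SPS_\Q$ on a CNF. Alekseev and Hirsch \cite{AH22} gave evidence that this equation will not help to get one.

Recently Hakoniemi, Limaye and Tzameret \cite{HLT26} found CNF formulas that are hard for Nullstellensatz certificates written as read-once oblivious algebraic branching programs (roABPs). They use monotone span programs, and hence the lifting theorem of Pitassi and Robere \cite{PR18}. That system is static. Its dag-like version contains Tzameret's $\PC$ over ordered formulas \cite{Tza11}, and we know of no earlier CNF lower bound for either.

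\paragraph{Logic-style systems.}
$\ResLin$ \cite{RT08} is resolution over disjunctions of integer linear equations. With unary coefficients it is simulated by $\SPS_\Q$ \cite{Ale21}. The known exponential bounds for the full system are for subset-sum instances \cite{PT21,Ale21}. Over a fixed prime field, CNF lower bounds were recently proved by Braun \cite{Bra26} and Pang \cite{Pan26}, by arguments that need a small characteristic.

Over $\Q$, CNF lower bounds are known for fragments whose lines have low communication complexity. They come from interpolation \cite{BPR97,Kra97,RT08} or from dag-like lifting \cite{GGKS20,LMMPZ22}. These methods do not apply to algebraic proofs. A line there says that a long sum vanishes, and even if the sum is a matrix of low rank, this statement can have maximal communication complexity.

\subsection{Our results}
The \emph{dimension} of a monomial in a $\SPS$ proof is the dimension of the span of the linear parts of its affine forms. Forms that involve only one variable are not counted. For example, the products $\prod_c(\ell-c)$ used for counting in \cite{RT08,IMP20} have dimension at most one. Proofs in which all monomials have dimension zero may use all bases at once.

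\begin{theorem}\label{thm:intro-sps}
There are unsatisfiable CNF formulas of constant width, with $N$ variables and $O(N)$ clauses, such that the following holds over every field and for every $r\ge 1$. Any $\SPS$ refutation whose monomials have dimension at most $r$ contains $2^{\Omega(N/r)}$ monomials.
\end{theorem}

Every monomial has dimension at most $N$. Theorem~\ref{thm:intro-sps} gives the exponential bound asked for in \cite{Ale21} up to dimension $N^{1-\varepsilon}$, and a superpolynomial bound up to dimension $o(N/\log N)$. The question for larger dimension \textbf{remains open}.

The next result allows nonlinear and nested definitions and places no condition on the monomials. The \emph{arity} of an extension variable is the number of original variables on which it depends.

\begin{theorem}\label{thm:intro-local}
For every $\varepsilon\in(0,1)$ there are unsatisfiable CNF formulas of polynomial size in $M$ variables such that the following holds over every field. Any refutation in $\PC$ with extension variables whose arities $\kappa_1,\kappa_2,\dots$ satisfy $\sum_j\kappa_j(\kappa_j-1)\le M^{2-\varepsilon}$ contains $2^{\Omega(M^\varepsilon)}$ monomials.
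\end{theorem}

Both theorems follow from our main result, Theorem~\ref{thm:lifting}. Take a formula $\varphi$ and replace each variable by the exclusive or of two indexing gadgets. The new variables fall into three parts: the pointers, the first tables $u$, and the second tables $v$.

\begin{theorem}[Informal]
Suppose that $\varphi$ has constant width and requires linear $\PC$ degree. Then, for a gadget of sufficiently large constant size, every dag-like algebraic refutation of the composed formula has $2^{\Omega(N)}$ lines or uses a polynomial of tensor rank $2^{\Omega(N)}$ with respect to the three parts.
\end{theorem}

The proof has two steps. First we fix the pointers so that weighted sums over a table turn the functions in the proof into low-degree polynomials, and so that there are enough such sums to recover the functions. This step combines the rank counting of \cite{PR18} with the removal of a small error set, as in \cite{GGKS20}. Its counting lemma is a linear-algebraic relative of the sunflower arguments in \cite{LMMPZ22}. The use of indexing gadgets goes back to \cite{RM99}.

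The second step is the main new idea. We maintain that, for every fixed $v$, the weighted sums of a line over $u$ are derivable from $\varphi$ in low degree. This clearly survives multiplication by a function of $v$, but there is no visible reason for it to survive multiplication by a function of $u$. The exclusive or makes the invariant equivalent to its mirror image, in which $u$ and $v$ change roles. So it survives both multiplications without any loss, and the depth of the proof does not matter.

\begin{corollary}[Informal]
There are CNF formulas that require exponential dag-like refutations over roABPs, in every variable order and over every field. The formulas of Theorem~\ref{thm:intro-sps} require size $2^{\Omega(N/r)}$ in $\ResLin$ with binary coefficients and lines of dimension $r$, and size $2^{\Omega(N)}$ in Cutting Planes with unary coefficients.
\end{corollary}

For the two logic-style fragments, exponential bounds were already available from the methods mentioned above. The gain here is an exponent linear in the number of variables, for formulas of constant width.

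\subsection{Organization of the paper}
Section~\ref{sec:prelim} defines the proof systems and states the degree lower bound that we use. Section~\ref{sec:lower} proves the lifting theorem. Section~\ref{sec:conn} derives from it the bounds for $\SPS$, local extension variables, roABPs, $\ResLin$ and Cutting Planes.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\F$ is an arbitrary field and $[n]=\{1,\dots,n\}$. For a clause $C$ let
$$
A_C=\prod_{x\in C}(1-x)\prod_{\neg x\in C}x .
$$
On Boolean inputs this is the indicator of the assignments that falsify $C$.

\begin{definition}[Polynomial Calculus]
A $\PC$ derivation over $\F$ from a CNF $\varphi$ is a sequence of polynomials. Each of them is an axiom $A_C$ with $C\in\varphi$, an axiom $x^2-x$, a linear combination of two earlier lines, or an earlier line multiplied by a variable. A refutation is a derivation of $1$. The \textbf{degree} is the largest degree of a line. The \textbf{size} is the total number of monomials in all lines.
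\end{definition}

\begin{definition}[Extension variables]
An $\ExtPC$ refutation may also use new variables $y_1,y_2,\dots$ with axioms $y_j-Q_j(\vec x,y_1,\dots,y_{j-1})$, where the $Q_j$ are arbitrary polynomials. There are no Boolean axioms for the new variables. Unfolding the definitions turns $y_j$ into a function of the Boolean variables $\vec x$. Its \textbf{arity} is the number of variables on which this function depends.

A $\SPS$ refutation is one in which every $Q_j$ is an affine form in $\vec x$. The \textbf{dimension} of a monomial in such a refutation is the dimension of the span of the linear parts of $Q_j$, over all $y_j$ of arity at least two that occur in the monomial.
\end{definition}

\begin{note}
The variables $\bar x=1-x$ are extension variables of arity one, and they cost nothing in our theorems. We allow each axiom $A_C$ to be written as a single monomial with their help.
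\end{note}

We identify a function $\{0,1\}^n\to\F$ with the multilinear polynomial that represents it. Let $P_d$ be the space of functions of degree at most $d$. It is closed under the translations $f(z)\mapsto f(z\oplus\beta)$. We write $z^I=\prod_{i\in I}z_i$, $\chi_I(z)=\prod_{i\in I}(1-2z_i)$ and $\chi=\chi_{[n]}$.

For functions on a finite set, orthogonality refers to the bilinear form $\sum_x f(x)g(x)$. This form is nondegenerate, so $H^{\perp\perp}=H$ for every subspace $H$.

\begin{lemma}\label{lem:dual}
For $0\le d<n$ we have $P_d^\perp=\chi\cdot P_{n-d-1}$.
\end{lemma}
\begin{proof}
We have $\sum_z\chi(z)z^I=0$ for every $I\ne[n]$. So $P_d$ and $\chi\cdot P_{n-d-1}$ are orthogonal. Their dimensions add up to $2^n$.
\end{proof}

Let $\D_D(\varphi)$ be the linear space of multilinear polynomials that have a $\PC$ derivation from $\varphi$ of degree at most $D$.

\begin{lemma}\label{lem:absorb}
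If $f\in\D_D(\varphi)$ and $\deg f+\deg g\le D$, then the function $fg$ belongs to $\D_D(\varphi)$.
\end{lemma}
\begin{proof}
Multiply $f$ by each monomial of $g$, take the linear combination, and remove the squares with the Boolean axioms. No line has degree above $D$.
\end{proof}

The following is the only earlier lower bound that our proofs use.

\begin{theorem}[\cite{AR03}]\label{thm:degree}
There is a constant $\gamma>0$ such that, for all large $n$, some unsatisfiable $3$-CNF $\varphi_n$ with $n$ variables and $O(n)$ clauses has no $\PC$ refutation of degree at most $\gamma n$ over any field.
\end{theorem}

\begin{note}
These formulas are random. Over $\Q$, or any field of characteristic other than $2$, one may instead use Tseitin formulas on constant-degree expanders \cite{BGIP01}. All formulas below then become explicit.
\end{note}

\section{Lower bound}\label{sec:lower}
Let $q=2^k$ with $k\ge1$. A \emph{table} is an element of $\T=\{0,1\}^{[n]\times[q]}$, and a \emph{pointer} is an element of $[q]^n$. The pointer $a$ reads from the table $u$ the string
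$$
u[a]=(u_{1,a_1},\dots,u_{n,a_n})\in\{0,1\}^n .
$$

\begin{definition}[Lifted formula]\label{def:lifted}
Let $\varphi$ be a CNF of width $w$ in the variables $z_1,\dots,z_n$. The variables of $\varphi^{(q)}$ describe two tables $u,v$ and two pointers $a,b$, with $k$ bits for each $a_i$ and each $b_i$. The formula says that $u[a]\oplus v[b]$ satisfies $\varphi$.

More precisely, take a clause $C\in\varphi$. For each variable $z_i$ of $C$ choose $j_i,j_i'\in[q]$ and $\alpha_i,\beta_i\in\{0,1\}$ so that the values $z_i=\alpha_i\oplus\beta_i$ falsify $C$. For every such choice, $\varphi^{(q)}$ contains the negation of
$$
\bigwedge_i\bigl(a_i=j_i\ \wedge\ b_i=j_i'\ \wedge\ u_{i,j_i}=\alpha_i\ \wedge\ v_{i,j_i'}=\beta_i\bigr).
$$
\end{definition}

The formula $\varphi^{(q)}$ has $N=2n(q+k)$ variables, width at most $2w(k+1)$, and at most $(2q^2)^w$ clauses for each clause of $\varphi$. It is unsatisfiable if $\varphi$ is.

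\begin{definition}[Tensor refutation]
The \textbf{rank} of a function $L\colon\{0,1\}^N\to\F$ is the least number of terms in a decomposition
$$
L=\sum_j f_j(a,b)\,g_j(u)\,h_j(v),
$$
where $f_j,g_j,h_j$ are arbitrary functions. An \textbf{$(s,R)$-tensor refutation} of $\varphi^{(q)}$ is a sequence of at most $s$ functions of rank at most $R$ that ends with the constant $1$. Each of them is zero, is $A_C$ for a clause $C$ of $\varphi^{(q)}$, or equals $G'L'+G''L''$, where $L',L''$ are earlier lines and $G',G''$ are arbitrary functions of rank at most $R$.
\end{definition}

\begin{theorem}\label{thm:lifting}
Let $\varphi$ be a CNF of width $w$ in $n$ variables, and let $w\le d<n$. Suppose that $\varphi$ has no $\PC$ refutation of degree at most $3d$ over $\F$. Then every $(s,R)$-tensor refutation of $\varphi^{(q)}$ over $\F$ satisfies
$$
3sR^2\ \ge\ \frac{q^{d+1}}{(16k)^n}.
$$
\end{theorem}

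We first prove two lemmas about a single table. The first says that a space of small dimension, whose functions all have large support, cannot have functions supported inside many different subcubes $\{u: u[a]=\alpha\}$.

\begin{lemma}\label{lem:count}
Let $W$ be a space of functions on $\T$ in which every nonzero function is nonzero on at least a $q^{-n}$ fraction of $\T$. Fix $\alpha\in\{0,1\}^n$. Let $X$ be the set of pointers $a$ for which some nonzero $g_a\in W$ vanishes outside $\{u:u[a]=\alpha\}$. Then $|X|\le(4k)^n\dim W$.
\end{lemma}

\begin{proof}
Fix the functions $g_a$, and identify a pointer $a$ with the set $\{(i,a_i):i\in[n]\}$. For $B\subseteq[n]\times[q]$, call $a\in X$ \emph{free over $B$} if
$$
g_a\notin\operatorname{span}\{g_{a'}:\ a'\in X,\ a'\subseteq B\cup a,\ a'\ne a\}.
$$
This property depends only on $B\setminus a$, and it passes from $B$ to its subsets. Let $B_\rho$ contain each element independently with probability $\rho$, and let $\pi_\rho(a)$ be the probability that $a$ is free over $B_\rho$. Then $\pi_\rho(a)$ is nonincreasing in $\rho$.

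For each $B$, the functions $g_a$ such that $a\subseteq B$ and $a$ is free over $B$ are linearly independent. The events ``$a\subseteq B_\rho$'' and ``$a$ is free over $B_\rho$'' are independent. Taking expectations gives
\begin{equation}\label{eq:free}
\sum_{a\in X}\rho^n\,\pi_\rho(a)\le\dim W .
\end{equation}

For a table $u$ put $B(u)=\{(i,j):u_{i,j}\ne\alpha_i\}$. Any $a'\in X$ with $a'\ne a$ and $a'\subseteq B(u)\cup a$ meets $B(u)$, and so $g_{a'}(u)=0$. Hence $a$ is free over $B(u)$ whenever $g_a(u)\ne0$. For uniform $u$ the set $B(u)$ is distributed as $B_{1/2}$. Therefore $\pi_{1/2}(a)\ge q^{-n}=2^{-kn}$.

Now take $\rho=1/(2k)$. The union of $k$ independent copies of $B_\rho$ is distributed as $B_{\rho'}$ for some $\rho'\le1/2$. If $a$ is free over the union, then it is free over each copy. Thus
$$
\pi_\rho(a)^k\ \ge\ \pi_{\rho'}(a)\ \ge\ \pi_{1/2}(a)\ \ge\ 2^{-kn},
$$
that is, $\pi_\rho(a)\ge2^{-n}$. Substituting into \eqref{eq:free} gives $|X|\,(4k)^{-n}\le\dim W$.
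\end{proof}

\begin{definition}[Smooth weight]
Let $U$ be a space of functions on $\T$, let $a$ be a pointer, and let $E\subseteq\T$. For $\mu\colon E\to\F$ and $f\in U$, define a function on $\{0,1\}^n$ by
$$
\av{\mu}{f}(\alpha)=\sum_{u\in E,\ u[a]=\alpha}\mu(u)f(u).
$$
The weight $\mu$ is \textbf{smooth} for $(U,a,E)$ if $\av{\mu}{f}\in P_d$ for every $f\in U$.
\end{definition}

\begin{lemma}\label{lem:pointer}
If $\dim U<q^{d+1}/(16k)^n$, then there are a pointer $a$ and a set $E\subseteq\T$ with the following properties.
\begin{enumerate}
\item Every $\alpha\in\{0,1\}^n$ equals $u[a]$ for some $u\in E$.
\item Let $f\in U$ and $\alpha\in\{0,1\}^n$. If $\av{\mu}{f}(\alpha)=0$ for all smooth $\mu$, then $f(u)=0$ for all $u\in E$ with $u[a]=\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0$ be spanned by the functions $f(u)\prod_{i\in I}u_{i,j_i}$, where $f\in U$, $|I|\le n-d-1$ and $j_i\in[q]$. Then
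\begin{equation}\label{eq:dim}
\dim W_0\le 2^nq^{n-d-1}\dim U<\frac{q^n}{(8k)^n}.
\end{equation}

\textbf{Choice of $E$.} Start with $E=\T$. As long as some $g\in W_0$ is nonzero on at least one but fewer than $q^{-n}|\T|$ points of $E$, delete these points from $E$. Each round lowers the dimension of the restriction of $W_0$ to $E$. So, by \eqref{eq:dim}, fewer than $2^{-n}|\T|$ points are deleted in total. Every set $\{u:u[a]=\alpha\}$ has exactly $2^{-n}|\T|$ points. Hence the first property holds for every pointer.

\textbf{Choice of $a$.} Let $W$ consist of the functions in $W_0$ multiplied by the indicator of $E$. This space satisfies the hypothesis of Lemma~\ref{lem:count}. Applying that lemma to each of the $2^n$ strings $\alpha$ excludes at most $(8k)^n\dim W<q^n$ pointers. So we can fix $a$ such that no nonzero function in $W$ is supported inside a single set $\{u:u[a]=\alpha\}$.

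\textbf{The second property.} Let $H$ be the space of functions on $E$ spanned by the products $c(u[a])f'(u)$ with $c\in P_d^\perp$ and $f'\in U$. Since
$$
\sum_{u\in E}\mu(u)\,c(u[a])f'(u)=\sum_{z}c(z)\,\av{\mu}{f'}(z),
$$
the smooth weights are exactly the elements of $H^\perp$.

Let $f$ and $\alpha$ be as in the statement. Let $g$ be the function on $E$ that equals $f(u)$ if $u[a]=\alpha$, and equals $0$ otherwise. The assumption says that $g$ is orthogonal to $H^\perp$. Hence $g\in H$. By Lemma~\ref{lem:dual} and the identity $\chi^2=1$, the function $\chi(u[a])g(u)$ is the restriction to $E$ of an element of $W_0$. Extended by zero, it belongs to $W$ and is supported inside $\{u:u[a]=\alpha\}$. By the choice of $a$ it is zero, and so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Suppose that there is an $(s,R)$-tensor refutation with $3sR^2<q^{d+1}/(16k)^n$. Put $\D=\D_{3d}(\varphi)$. We will show that $1\in\D$, contrary to the hypothesis.

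Fix a decomposition with at most $R$ terms for every line and every multiplier. Let $U$ be spanned by the following functions of $u$:
\begin{itemize}
\item the $u$-factors of all lines;
\item for each product $GL$ that occurs in an inference, all products of a $u$-factor of $G$ with a $u$-factor of $L$.
\end{itemize}
Define $V$ in the same way from the $v$-factors. Both spaces have dimension at most $s(R+2R^2)\le3sR^2$. Lemma~\ref{lem:pointer} gives $(a,E)$ for $U$ and $(b,E')$ for $V$.

Substitute these values of $a$ and $b$ into the refutation. Every line then lies in $U\otimes V$, the span of the functions $g(u)h(v)$ with $g\in U$ and $h\in V$. From now on $\mu$ ranges over the smooth weights for $(U,a,E)$, and $\nu$ ranges over the smooth weights for $(V,b,E')$. For $L\in U\otimes V$ put
$$
L_{\mu,\nu}(\alpha,\beta)=\sum_{u\in E,\ u[a]=\alpha}\ \ \sum_{v\in E',\ v[b]=\beta}\mu(u)\,\nu(v)\,L(u,v).
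$$
If $L=\sum_jg_j(u)h_j(v)$ with $g_j\in U$ and $h_j\in V$, then
\begin{equation}\label{eq:product}
L_{\mu,\nu}(\alpha,\beta)=\sum_j\av{\mu}{g_j}(\alpha)\cdot\av{\nu}{h_j}(\beta),
\end{equation}
and every factor on the right has degree at most $d$.

\begin{claim}\label{cla:mirror}
For $L\in U\otimes V$ the following conditions are equivalent.
\begin{enumerate}
\item[(A)] For all $\mu$ and all $v\in E'$, the function $z\mapsto\av{\mu}{L(\cdot,v)}(z\oplus v[b])$ is in $\D$.
\item[(B)] For all $\mu,\nu$ and all $\beta$, the function $z\mapsto L_{\mu,\nu}(z\oplus\beta,\beta)$ is in $\D$.
\item[(C)] For all $\mu,\nu$ and all $\alpha$, the function $z\mapsto L_{\mu,\nu}(\alpha,z\oplus\alpha)$ is in $\D$.
\item[(D)] For all $\nu$ and all $u\in E$, the function $z\mapsto\av{\nu}{L(u,\cdot)}(z\oplus u[a])$ is in $\D$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
By the symmetry between the two tables, three implications suffice.

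\textbf{(A) implies (B).} The function in (B) is the linear combination, with coefficients $\nu(v)$, of the functions in (A) for those $v\in E'$ that have $v[b]=\beta$.

\textbf{(B) implies (A).} Fix $\mu$ and $\beta$, and let $\psi$ be any linear functional that vanishes on $\D$. For $v\in\T$ put
$$
f(v)=\psi\bigl(z\mapsto\av{\mu}{L(\cdot,v)}(z\oplus\beta)\bigr).
$$
This is a linear combination of the functions $h_j$, so $f\in V$. For every $\nu$, condition (B) gives
$$
\av{\nu}{f}(\beta)=\psi\bigl(z\mapsto L_{\mu,\nu}(z\oplus\beta,\beta)\bigr)=0 .
$$
By the second property in Lemma~\ref{lem:pointer}, $f(v)=0$ for every $v\in E'$ with $v[b]=\beta$. Since $\psi$ was arbitrary, the function in (A) lies in $\D$ for these $v$. Since $\beta$ was arbitrary, (A) follows.

\textbf{(B) implies (C).} Put $Q(z,\beta)=L_{\mu,\nu}(z\oplus\beta,\beta)$. By \eqref{eq:product}, $Q$ has degree at most $d$ in $z$ for each fixed $\beta$, and degree at most $2d$ in $\beta$ for each fixed $z$. Write
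$$
Q(z,\beta)=\sum_{|I|\le2d}Q_I(z)\,\beta^I .
$$
By M\"obius inversion, each $Q_I$ is a linear combination of the functions $Q(\cdot,\beta)$. So $\deg Q_I\le d$, and $Q_I\in\D$ by (B). Substituting $\beta=z\oplus\alpha$ gives
$$
L_{\mu,\nu}(\alpha,z\oplus\alpha)=\sum_{|I|\le2d}Q_I(z)\prod_{i\in I}(z_i\oplus\alpha_i).
$$
For fixed $\alpha$, every summand is in $\D$ by Lemma~\ref{lem:absorb}.
\end{proofclaim}

Call $L\in U\otimes V$ \emph{good} if it satisfies these conditions. The good functions form a linear space.

\begin{claim}\label{cla:lines}
Every line of the refutation is good.
\end{claim}

\begin{proofclaim}
We use induction along the refutation.

\textbf{Axioms.} The zero function is good. Let $L$ be the axiom for a clause of $\varphi^{(q)}$ that comes from $C\in\varphi$. Then $L(u,v)=0$ unless $u[a]\oplus v[b]$ falsifies $C$. So each function $F(z)$ in (A) vanishes unless $z$ falsifies $C$, which means that $F=A_C\cdot F$. We have $A_C\in\D$ and $\deg A_C+\deg F\le w+d\le3d$. Hence $F\in\D$ by Lemma~\ref{lem:absorb}.

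\textbf{Inferences.} By linearity it is enough to show that $g(u)h(v)L$ is good, where $L$ is a good premise and $g,h$ are the factors of one term of its multiplier. By the construction of $U$ and $V$, both $gL$ and $ghL$ lie in $U\otimes V$. Passing from $L$ to $gL$ multiplies each function in (D) by the scalar $g(u)$, so $gL$ is good. Passing from $gL$ to $ghL$ multiplies each function in (A) by the scalar $h(v)$, so $ghL$ is good.
\end{proofclaim}

In particular, the constant $1$ lies in $U\otimes V$ and is good. It follows that $1\in U$. By the two properties in Lemma~\ref{lem:pointer}, there is a smooth $\mu$ for which $F=\av{\mu}{1}$ is nonzero. The string $v[b]$ takes all values as $v$ ranges over $E'$. So (A) says that every translate $F(z\oplus\beta)$ is in $\D$.

Let $c\,z^I$, with $c\ne0$, be a term of $F$ of largest degree. Then $|I|\le d$. Summing over all $\beta$ that are zero outside $I$, we get
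$$
\sum_{\beta}\chi_I(\beta)\,F(z\oplus\beta)
=\chi_I(z)\sum_{\beta}\chi_I(z\oplus\beta)\,F(z\oplus\beta)
=(-1)^{|I|}\,c\,\chi_I(z).
$$
Indeed, the middle sum cancels every monomial of $F$ that misses a variable of $I$, and $z^I$ is the only other one. Thus $\chi_I\in\D$. By Lemma~\ref{lem:absorb}, $1=\chi_I^2\in\D$, which is the required contradiction.
\end{proof}

Now take the formulas $\varphi_n$ and the constant $\gamma$ from Theorem~\ref{thm:degree}. We may assume that $\gamma\le1$. Fix a constant $k$ with $2^{k\gamma/3}\ge32k$, let $q=2^k$, and put
$$
\Phi_n=\varphi_n^{(q)} .
$$
This CNF is unsatisfiable and has constant width, $N=\Theta(n)$ variables and $O(n)$ clauses.

\begin{corollary}\label{cor:hard}
For all large $n$ and over every field, every $(s,R)$-tensor refutation of $\Phi_n$ satisfies $3sR^2\ge2^n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:lifting} with $d=\lfloor\gamma n/3\rfloor$. Then $q^{d+1}\ge2^{k\gamma n/3}\ge(32k)^n$.
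\end{proof}

\section{Connection between tensor refutations, $\ExtPC$ and $\ResLin$}\label{sec:conn}
Take an $\ExtPC$ refutation, unfold its extension variables, and regard its lines as functions on the Boolean cube. The extension axioms and the Boolean axioms become zero. Both derivation rules have the form $G'L'+G''L''$, where each multiplier is a constant or a variable. So we get a tensor refutation, and it remains to bound the ranks of the monomials and of the variables. Zero polynomials can be dropped from the original proof, so a refutation of size $S$ may be assumed to have at most $S$ lines.

\begin{theorem}\label{thm:sps}
Let $r\ge1$. Over every field, any $\SPS$ refutation of $\Phi_n$ whose monomials have dimension at most $r$ has size $2^{\Omega(n/r)}$.
\end{theorem}

\begin{proof}
Let $S\ge2$ be the size. The axioms have constant degree, and each step raises the degree by at most one. So all lines have degree at most $e=S+O(1)$.

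Consider a monomial. Its factors of arity at most one multiply to a function of rank at most one. The product of the other factors is a polynomial of degree at most $e$ in some linear forms $\ell_1,\dots,\ell_r$. Split each form according to the three parts:
$$
\ell_j=\ell_j'(a,b)+\ell_j''(u)+\ell_j'''(v).
$$
Expanding the product in these $3r$ forms gives at most $(e+1)^{3r}$ terms, each of rank at most one.

So every line has rank at most $S(e+1)^{3r}$, and every variable has rank at most $3$. Corollary~\ref{cor:hard} gives $S^{O(r)}\ge2^n$.
\end{proof}

This proves Theorem~\ref{thm:intro-sps}.

\begin{note}
The proof never uses the size of the coefficients. It also applies unchanged if the dimension ignores every form whose variables all lie in one of the three parts.
\end{note}

For local extension variables we hide the three parts from the proof. Let $\Phi_{n,m}$ be obtained from $\Phi_n$ by replacing each variable with the disjunction of $m$ fresh copies and expanding the result into a CNF. It is unsatisfiable and has $Nm$ variables and $n\cdot m^{O(1)}$ clauses.

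\begin{theorem}\label{thm:local}
Over every field, any $\ExtPC$ refutation of $\Phi_{n,m}$ whose extension variables have arities $\kappa_j$ with $\sum_j\kappa_j(\kappa_j-1)\le nm^2/4$ has size $\Omega(2^{n/6})$.
\end{theorem}

\begin{proof}
Let $S$ be the size, and let $K_j$ be the set of variables on which $y_j$ depends. For each variable of $\Phi_n$ keep one copy, chosen uniformly and independently, and set the other copies to $0$. Every clause of $\Phi_{n,m}$ is then satisfied or becomes a clause of $\Phi_n$.

Let $J$ be the set of kept variables that lie in some $K_j$ together with another kept variable. Two distinct variables are both kept with probability at most $1/m^2$. So the expected size of $J$ is at most $\sum_j\kappa_j(\kappa_j-1)/m^2\le n/4$. Fix a choice with $|J|\le n/4$.

After any assignment to $J$, each extension variable depends on at most one remaining variable. Hence every monomial is a sum of $2^{|J|}$ products of functions of single variables, and its rank is at most $2^{n/4}$. We obtain an $(S,S\cdot2^{n/4})$-tensor refutation of $\Phi_n$. Corollary~\ref{cor:hard} gives $3S^3\ge2^{n/2}$.
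\end{proof}

To get Theorem~\ref{thm:intro-local}, take the least $m$ for which $M=Nm$ satisfies $M^\varepsilon\ge4N^2/n$. Then $M^{2-\varepsilon}\le nm^2/4$ and $M^\varepsilon=\Theta(n)$.

\begin{definition}[Proofs over roABPs]
An roABP of width $W$ in the order $x_1,\dots,x_t$ is a product $M_1(x_1)\cdots M_t(x_t)$ of matrices whose entries are univariate polynomials. Each matrix has at most $W$ rows and columns, the first has one row, and the last has one column.

A dag-like \textbf{roABP refutation} of a CNF is a sequence of polynomials that ends with $1$. Each of them is a $\PC$ axiom or equals $G'L'+G''L''$ for earlier lines $L',L''$. All lines and multipliers are written as roABPs in one common order.
\end{definition}

To handle all orders we add selector variables, a device also used in \cite{Kra08,HLT26}. The formula $\Psi_n$ has variables $t_1,\dots,t_N$, and variables $e_{x,j}$ for every variable $x$ of $\Phi_n$ and every $j\in[N]$. It contains the clauses $\bigvee_je_{x,j}$. For each clause $C\in\Phi_n$ and each map $\sigma$ from the variables of $C$ to $[N]$, it also contains the clause
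$$
\bigvee_{x\text{ in }C}\neg e_{x,\sigma(x)}\ \vee\ C[x\mapsto t_{\sigma(x)}].
$$
This formula has polynomial size. It is unsatisfiable: given a satisfying assignment, we could choose $\sigma(x)$ with $e_{x,\sigma(x)}=1$ and satisfy $\Phi_n$ by $x=t_{\sigma(x)}$.

\begin{theorem}\label{thm:roabp}
Over every field and in every order, an roABP refutation of $\Psi_n$ with $s$ lines and width $W$ satisfies $3sW^4\ge2^n$.
\end{theorem}

\begin{proof}
Choose a bijection $\sigma$ that sends the three parts of $\Phi_n$ to three intervals of the order induced on $t_1,\dots,t_N$. Set $e_{x,j}=1$ if $j=\sigma(x)$, and $e_{x,j}=0$ otherwise. Every clause of $\Psi_n$ is satisfied or becomes a renamed clause of $\Phi_n$.

Each roABP becomes the product of a row vector, a matrix and a column vector, each of which depends on one part. So its rank is at most $W^2$, and Corollary~\ref{cor:hard} applies.
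\end{proof}

Finally we turn to logic-style systems. We represent a line of such a system by the indicator of the Boolean assignments that falsify it.

\begin{lemma}\label{lem:semantic}
Consider a refutation of $\Phi_n$ with $s$ lines. Suppose that each line is a clause of $\Phi_n$, is true on all Boolean assignments, or follows semantically from two earlier lines. If all the indicators have rank at most $R$ over $\Q$, then $12sR^4\ge2^n$.
\end{lemma}

\begin{proof}
If $L$ follows from $L'$ and $L''$, then the indicators satisfy $L=L\cdot L'+L(1-L')\cdot L''$. Both multipliers have rank at most $R(R+1)\le2R^2$. Apply Corollary~\ref{cor:hard}.
\end{proof}

Recall $\ResLin$ from \cite{RT08}. Its lines are disjunctions of linear equations with integer coefficients, and a literal is written as $x=0$ or $x=1$. Its axioms are $(x=0)\vee(x=1)$. Its rules are weakening, contraction, deletion of a false constant equation $c=0$, and passing from $A\vee(\ell=0)$ and $B\vee(\ell'=0)$ to $A\vee B\vee(\alpha\ell+\beta\ell'=0)$ for integers $\alpha,\beta$. The \emph{dimension} of a line is the dimension of the span of the linear parts of those of its equations that involve at least two variables.

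\begin{theorem}\label{thm:logic}
\mbox{}
\begin{enumerate}
\item Any $\ResLin$ refutation of $\Phi_n$ with coefficients written in binary and lines of dimension at most $r$, where $r\ge1$, has bit size $2^{\Omega(n/r)}$.
\item There is a constant $\delta>0$ such that any Cutting Planes refutation of $\Phi_n$ with integer coefficients of absolute value at most $2^{\delta n}$ has $2^{\Omega(n)}$ lines.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part we use an idea from \cite{Ale21}: a short proof mentions few primes. Let $S$ be the bit size. The nonzero constants deleted in the refutation have at most $S$ prime divisors in total. So some prime $p\le S^{O(1)}$ divides none of them.

Read all equations modulo $p$. Every rule remains sound, and the clauses and the axioms keep their meaning. The indicator of a line is now the product of a function of rank at most one and a function of $r$ linear forms modulo $p$. Sum over the possible contributions of $u$ and of $v$ to these forms. This shows that the rank is at most $p^{2r}$. Lemma~\ref{lem:semantic} gives $S^{O(r)}\ge2^n$.

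For the second part, the same summation shows that an inequality with coefficients of absolute value at most $W$ has an indicator of rank at most $(2NW+1)^2$. The rules of Cutting Planes are sound and have at most two premises. So Lemma~\ref{lem:semantic} gives the bound for any $\delta<1/8$.
\end{proof}

\section*{Open Problems}
\begin{enumerate}
\item Remove the bound on the dimension from Theorem~\ref{thm:sps} or from Theorem~\ref{thm:logic}, possibly for other formulas. A product of linearly many independent forms can have exponential rank, so a different measure seems to be needed.
\item Does Theorem~\ref{thm:sps} hold over $\Q$ with the square root rule of \cite{Ale21}? Our weighted sums are linear but not multiplicative, so the proof does not cover this rule.
\item Theorem~\ref{thm:lifting} loses a factor exponential in $n$. Can it be improved to $q^{\Omega(d)}$ for every $d$, with $q$ polynomial in $n$?
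\end{enumerate}

\end{document}
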